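\documentclass[11pt, reqno, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Birkhoff sums and maxima of infinite observables]
{A short proof of the growth law for Birkhoff sums and maxima of
infinite observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galatolo, Holland, Persson and Zhang found the almost sure growth
exponent of the Birkhoff sums and maxima of a non-integrable observable
with regular suplevels, over a system with superpolynomial decay of
correlations. We give a self-contained proof of their theorem, under the
same hypotheses, in about a page. It uses only the inequalities of
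Markov and Chebyshev and the first Borel--Cantelli lemma. Hitting time
laws, dynamical Borel--Cantelli lemmas and ergodic theorems are not
needed. The anomalous time-scaling of extremes in infinite measure
systems follows in a few more lines.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Infinite observables}
Let $f\colon X\to X$ preserve a probability measure $\mu$, and let
$\phi\colon X\to[0,\infty)$ be measurable. We study
\[
  S_n(x):=\sum_{j=0}^{n-1}\phi(f^j(x)),\qquad
  M_n(x):=\max_{0\le j<n}\phi(f^j(x)).
\]
When $f$ is ergodic and $\int\phi\,d\mu=\infty$, no normalisation makes
$S_n$ converge almost surely to a finite positive constant \cite{Aa77}.
One can still ask for a growth exponent. The main theorem of Galatolo,
Holland, Persson and Zhang \cite[Theorem~2.5]{GHPZ} gives one: if
correlations decay superpolynomially, and the sets $\{\phi\ge u\}$ are
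regular and have measure $u^{-\alpha+o(1)}$, then $S_n$ and $M_n$ are both
$n^{1/\alpha+o(1)}$ almost surely. Earlier results for functions of the
distance to a point are in \cite{G06,CN}. Finer results under stronger
assumptions can be found in \cite{HKKP,AL}.

\subsubsection{Known arguments through hitting times and
Borel--Cantelli properties}
In \cite{GHPZ} the upper bound is quoted from Aaronson \cite{Aa77}. The
lower bound comes at the end of a chain. It starts with a strong
Borel--Cantelli lemma for shrinking targets \cite[Lemma~7]{G07}. The
hypothesis of that lemma is verified in \cite{G10} for sublevels of a
Lipschitz function, and a comparison of the numbers of visits at two time
scales then gives a logarithm law for hitting times. In \cite{GHPZ} this
law is transferred to the suplevels of $\phi$ and inverted to give a bound
on $M_n$.

\subsubsection{A direct argument}
We remove this chain, and estimate the measures of $\{M_n<u\}$ and
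$\{S_n>u\}$ for fixed $n$ and $u$. On the first set, the Birkhoff sum of a
Lipschitz function supported in $\{\phi\ge u\}$ vanishes, so a variance
bound is enough. Each correlation of this function has two obvious bounds,
one from the size of the support and one from mixing. Their weighted
geometric mean is summable, and loses only an arbitrarily small power of
$u$. The second set is handled by the subadditivity of $t^p$ for $p<1$.

The ingredients have precedents. Lipschitz cut-offs of this kind appear in
\cite{G10}. Bounding the set of orbits that miss a fixed target by a
variance is the method of Ghosh and Kelmer \cite{GK} and Kelmer \cite{K}.
The closest arguments we know are those of Kelmer and Oh \cite{KO}, for
geodesic flows, and of Ganotaki and Persson \cite{GP}, for balls satisfying
an annulus condition. Both assume exponential mixing. As here, they apply
the second moment method to a regular minorant of the target, and
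\cite{GP} concludes along dyadic times. The subadditivity argument is the
classical one for the Marcinkiewicz--Zygmund law with $p<1$, and
interpolating between two bounds is a standard device.

What we add is the observation that these steps suffice for the whole
theorem of \cite{GHPZ}, with $\alpha>0$ and $\alpha=0$ covered by the same
estimate. The geometric mean also replaces the division into short and
long time lags made in \cite{G07,GP}, so there is no cut-off time to choose
and no second error term to follow.

\subsection{Outline of the paper}
Section~\ref{sec:results} contains the definitions and statements.
Section~\ref{sec:proof} contains the complete proof of the theorem.
Section~\ref{sec:infinite} treats the application to infinite measure
systems.

\section{Statement of main results}\label{sec:results}

\subsection{Birkhoff sums and maxima}
Let $X$ be a metric space and $\mu$ an $f$-invariant Borel probability
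measure. For a bounded Lipschitz function $g$, write
$\|g\|=\sup|g|+\Lip(g)$. The next two definitions are those of
\cite{GHPZ}.

\begin{defn}\label{def:reg}
For integers $u\ge1$ put $A_u=\{\phi\ge u\}$ and $a_u=\mu(A_u)$. The
observable $\phi\colon X\to[0,\infty)$ has \emph{regular suplevels} if:
\begin{enumerate}
\item[(i)] $a_u\to0$, there is $c>0$ with $a_{u+1}>c\,a_u$ for all large
  $u$, and $a_u=u^{-\alpha+o(1)}$ for some
  $\alpha=\alpha_\phi\in[0,\infty)$;
\item[(ii)] there are $\beta\ge0$ and a Lipschitz function
  $\tilde\phi\colon X\to[0,\infty)$ such that
  $A_u=\{\tilde\phi\le a_u^\beta\}$ for all $u$.
\end{enumerate}
\end{defn}

By (i) every $a_u$ is positive, so after decreasing $c$ we may assume that
$a_{u+1}>c\,a_u$ for all $u\ge1$. Also $\beta>0$, since otherwise $A_u$
would not depend on $u$.

\begin{defn}\label{def:spdc}
The system satisfies \emph{condition (SPDC)} if there is a sequence
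$\Theta(k)$, with $k^t\Theta(k)\to0$ for every $t>0$, such that
\[
  \Bigl|\int (g\circ f^k)\,h\,d\mu-\int g\,d\mu\int h\,d\mu\Bigr|
  \le\|g\|\,\|h\|\,\Theta(k)
\]
for all bounded Lipschitz $g,h$ and all $k\ge1$.
\end{defn}

The inequality also holds for $k=0$ if we set $\Theta(0)=1$. Note that
$\sum_{k\ge0}\Theta(k)^\delta<\infty$ for every $\delta>0$.

\begin{thm}[{\cite[Theorem~2.5]{GHPZ}}]\label{thm:main}
Suppose that $(f,X,\mu)$ satisfies (SPDC), that $\phi$ has regular
suplevels with exponent $\alpha$, and that $\int\phi\,d\mu=\infty$.
If $0<\varepsilon<\alpha$, then for $\mu$-a.e.\ $x$ and all
sufficiently large $n$,
\begin{equation}\label{eq:main}
  n^{\frac1{\alpha+\varepsilon}}\le M_n(x)<S_n(x)
  \le n^{\frac1{\alpha-\varepsilon}}.
\end{equation}
If $\alpha=0$, then $\log M_n(x)/\log n$ and $\log S_n(x)/\log n$ both tend
to infinity for $\mu$-a.e.\ $x$.
\end{thm}

\subsection{Application to extreme events in infinite systems}
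Now let $(f,X,\mu)$ be a conservative, ergodic, measure preserving system
with $\mu$ infinite and $\sigma$-finite. Fix $Y\subset X$ with $\mu(Y)=1$.
Let $R$ be the first return time to $Y$, and let $f_Y=f^R$ be the induced
map, which preserves $\mu|_Y$. The following is
\cite[Corollary~2.15]{GHPZ} for positive exponents.

\begin{cor}\label{cor:infinite}
Suppose that $(f_Y,Y,\mu|_Y)$ satisfies (SPDC), and that
$\phi\colon X\to[0,\infty)$ is bounded outside $Y$. If $R$ and $\phi|_Y$
have regular suplevels with exponents $\alpha_R,\alpha_\phi>0$, then
\[
  \lim_{n\to\infty}\frac{\log M_n(x)}{\log n}=\frac{\alpha_R}{\alpha_\phi}
  \qquad\text{for $\mu$-a.e.\ }x\in X.
\]
\end{cor}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The letter $C$ denotes constants that do not depend on $n$, $u$ or $k$.

\begin{prop}\label{prop:tails}
Under the hypotheses of Theorem~\ref{thm:main}, for all $n\ge1$ and all
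real $u\ge1$,
\begin{align}
  \mu\{M_n<u\}&\le C\,u^q/n &&\text{if } q>\alpha,\label{eq:lower}\\
  \mu\{S_n>u\}&\le C\,n/u^p &&\text{if } 0<p<\alpha.\label{eq:upper}
\end{align}
\end{prop}

\begin{proof}
For \eqref{eq:lower} we may round $u$ up to an integer. Put $a=a_u$ and
\[
  g=\max\{0,\,1-a^{-\beta}\tilde\phi\}.
\]
Then $0\le g\le 1_{A_u}$ and $\|g\|\le Ca^{-\beta}$. Let $v>u$ be the
first integer with $a_v\le a/2$. Then $a_v>c\,a_{v-1}>ca/2$, and
$g\ge1-2^{-\beta}$ on $A_v$ by (ii). Hence
\[
  \int g\,d\mu\ge\kappa a,\qquad\text{where }
  \kappa=(1-2^{-\beta})\,c/2>0.
\]

Let $\rho_k=\int(g\circ f^k)\,g\,d\mu-(\int g\,d\mu)^2$ for $k\ge0$. Both
terms lie in $[0,a]$, so $|\rho_k|\le a$. By (SPDC),
$|\rho_k|\le Ca^{-2\beta}\Theta(k)$. Thus for any fixed $\delta\in(0,1)$,
\[
  \sum_{k\ge0}|\rho_k|
  \le\sum_{k\ge0}a^{1-\delta}\bigl(Ca^{-2\beta}\Theta(k)\bigr)^\delta
  \le C\,a^{1-(1+2\beta)\delta}.
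\]
The sum $G=\sum_{j<n}g\circ f^j$ has mean at least $n\kappa a$, has
variance $\sum_{i,j<n}\rho_{|i-j|}$, and vanishes on $\{M_n<u\}$. By
Chebyshev's inequality,
\begin{equation}\label{eq:key}
  \mu\{M_n<u\}\le\frac{\Var G}{(\int G\,d\mu)^2}
  \le\frac{2n\sum_{k\ge0}|\rho_k|}{(n\kappa a)^2}
  \le\frac{C}{n\,a^{1+(1+2\beta)\delta}}.
\end{equation}
Since $a=u^{-\alpha+o(1)}$, we obtain \eqref{eq:lower} by choosing $\delta$
so that $\alpha\bigl(1+(1+2\beta)\delta\bigr)<q$.

For \eqref{eq:upper}, note that
$\int\phi^p\,d\mu\le1+\sum_{k\ge0}2^{(k+1)p}a_{2^k}<\infty$ because
$p<\alpha$. As $\phi$ is not integrable, this forces $p<1$. Therefore
$S_n^p\le\sum_{j<n}\phi^p\circ f^j$, and Markov's inequality gives
$\mu\{S_n>u\}\le n\,u^{-p}\int\phi^p\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r>\alpha$, and choose $q\in(\alpha,r)$. By \eqref{eq:lower},
\begin{equation}\label{eq:dyadic1}
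  \mu\{M_{2^k}<2^{(k+1)/r}\}\le C\,2^{-k(1-q/r)},
\end{equation}
which is summable in $k$. By the first Borel--Cantelli lemma, for almost
every $x$, all large $k$ and all $2^k\le n<2^{k+1}$,
\[
  M_n(x)\ge M_{2^k}(x)\ge2^{(k+1)/r}\ge n^{1/r}.
\]
If $\alpha=0$, we take $r=1,\frac12,\frac13,\dots$ and are done, since
$S_n\ge M_n$. If $\alpha>0$, the choice $r=\alpha+\varepsilon$ gives the
first inequality in \eqref{eq:main}.

Next put $s=\alpha-\varepsilon$, and choose $p\in(s,\alpha)$. By
\eqref{eq:upper},
\begin{equation}\label{eq:dyadic2}
  \mu\{S_{2^{k+1}}>2^{k/s}\}\le C\,2^{-k(p/s-1)}.
\end{equation}
This is again summable. So for almost every $x$, all large $k$ and all
$2^k\le n<2^{k+1}$, we have
$S_n(x)\le S_{2^{k+1}}(x)\le2^{k/s}\le n^{1/s}$.

Finally, $M_n(x)\to\infty$ while $\phi$ is finite, so infinitely many of
the terms $\phi(f^j(x))$ are positive. Once two of them have occurred,
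$M_n(x)<S_n(x)$.
\end{proof}

The proof gives somewhat more than the theorem.

\begin{rmk}\label{rmk:max}
Non-integrability was used only to get $p<1$. The inequality
$M_n^p\le\sum_{j<n}\phi^p\circ f^j$ holds for every $p>0$, so
\eqref{eq:upper} with $M_n$ in place of $S_n$ does not need it. Hence, under
(SPDC), $\log M_n/\log n\to1/\alpha$ almost surely for every $\phi$ with
regular suplevels and $\alpha>0$.
\end{rmk}

\begin{rmk}
Sum \eqref{eq:dyadic1} and \eqref{eq:dyadic2} over
$k\ge\lfloor\log_2N\rfloor$, with $p$ and $q$ close to $\alpha$. This shows
that the set where one of the two outer inequalities in \eqref{eq:main}
fails for some $n\ge N$ has measure $O(N^{-\gamma})$, for every
$\gamma<\varepsilon/(\alpha+\varepsilon)$.
\end{rmk}

\begin{rmk}
If we only know that $\Theta(k)=O(k^{-t})$ for one $t>1$, then
\eqref{eq:key} still holds for $\delta\in(1/t,1)$. So almost surely
$M_n\ge n^{1/r}$ eventually, for each
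$r>\alpha\bigl(1+(1+2\beta)/t\bigr)$. In particular the case $\alpha=0$ of
Theorem~\ref{thm:main} holds under this weaker assumption.
\end{rmk}

\section{Proof of Corollary~\ref{cor:infinite}}\label{sec:infinite}

For $x\in Y$ let
\[
  t_k=\sum_{j<k}R(f_Y^j(x)),\qquad
  \hat M_k=\max_{j<k}\phi(f_Y^j(x)),
\]
so that $0=t_0<t_1<\cdots$ are the times at which the orbit is in $Y$.
Kac's formula \cite[Section~1.5]{Aa97} states that
$\int_YR\,d\mu=\mu(X)$, which is infinite. By Theorem~\ref{thm:main} and
Remark~\ref{rmk:max}, applied to $f_Y$, for almost every $x\in Y$,
\[
  t_k=k^{1/\alpha_R+o(1)},\qquad \hat M_k=k^{1/\alpha_\phi+o(1)}.
\]
Given $n$, choose $k$ with $t_{k-1}<n\le t_k$. Then
$k=n^{\alpha_R+o(1)}$. Since $\phi$ is bounded outside $Y$, for large $n$
we have $M_n(x)=\hat M_k=n^{\alpha_R/\alpha_\phi+o(1)}$. By conservativity
and ergodicity, almost every orbit in $X$ enters the full measure subset of
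$Y$ on which this holds. Adding finitely many initial terms does not change
the limit. \qed

\begin{thebibliography}{99}

\bibitem{Aa77} J. Aaronson, \emph{On the ergodic theory of non-integrable
functions and infinite measure spaces}, Israel J. Math. {\bf 27} (1977),
163--173.

\bibitem{Aa97} J. Aaronson, \emph{An Introduction to Infinite Ergodic
Theory}, Mathematical Surveys and Monographs 50, Amer. Math. Soc., 1997.

\bibitem{AL} M. Auer, S. Liu, \emph{Trimmed strong laws and distributional
limits for exponentially mixing systems}, arXiv:2601.08126.

\bibitem{CN} M. Carney, M. Nicol, \emph{Dynamical Borel--Cantelli lemmas
and rates of growth of Birkhoff sums of non-integrable observables on
chaotic dynamical systems}, Nonlinearity {\bf 30} (2017), 2854--2870.

\bibitem{G06} S. Galatolo, \emph{Hitting time and dimension in axiom A
systems, generic interval exchanges and an application to Birkoff sums},
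J. Stat. Phys. {\bf 123} (2006), 111--124.

\bibitem{G07} S. Galatolo, \emph{Dimension and hitting time in rapidly
mixing systems}, Math. Res. Lett. {\bf 14} (2007), 797--805.

\bibitem{G10} S. Galatolo, \emph{Hitting time in regular sets and logarithm
law for rapidly mixing dynamical systems}, Proc. Amer. Math. Soc. {\bf 138}
(2010), 2477--2487.

\bibitem{GHPZ} S. Galatolo, M. Holland, T. Persson, Y. Zhang,
\emph{Anomalous time-scaling of extreme events in infinite systems and
Birkhoff sums of infinite observables}, arXiv:1810.10742.

\bibitem{GP} C. Ganotaki, T. Persson, \emph{On eventually always hitting
points}, arXiv:2010.07714.

\bibitem{GK} A. Ghosh, D. Kelmer, \emph{Shrinking targets for semisimple
groups}, Bull. Lond. Math. Soc. {\bf 49} (2017), 235--245.

\bibitem{HKKP} M. Holland, M. Kirsebom, P. Kunde, T. Persson,
\emph{Dichotomy results for eventually always hitting time statistics and
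almost sure growth of extremes}, arXiv:2109.06314.

\bibitem{K} D. Kelmer, \emph{Shrinking targets for discrete time flows on
hyperbolic manifolds}, arXiv:1702.01025.

\bibitem{KO} D. Kelmer, H. Oh, \emph{Shrinking targets for the geodesic
flow on geometrically finite hyperbolic manifolds}, arXiv:1812.05251.

\end{thebibliography}

\end{document}
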